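\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\PD}{\mathrm{PD}}
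\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title[One-step specialization and the Euler system bound]{One-step specialization and the Euler system bound over normal deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Euler system bound of Ochiai and Shimomoto over a complete local normal domain $R$, and we remove their Cohen--Macaulay hypothesis. The bound amounts to a divisibility between two elements of $R$ whose formation commutes with base change. Such a divisibility can be tested on homomorphisms from $R$ to rings of $p$-adic integers, where the classical bound applies. No Bertini theorem and no induction on the dimension are needed.
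\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the ring of integers $\cO$ of a $p$-adic field, an Euler system bounds the order of a Tate--Shafarevich group, by the work of Kato, Perrin-Riou and Rubin \cite{Ka,Pe,Ru}. Over a larger coefficient ring $R$, one wants an inclusion of characteristic ideals instead, and one tries to assemble it from the bounds for specializations of $R$. Mazur and Rubin \cite[\S 5.3]{MR} did this for the Iwasawa algebra in one variable, and Ochiai \cite{Oc} for $\cO[[x_1,\ldots,x_d]]$.

Ochiai and Shimomoto \cite[Main Theorem 4]{OS} extended the bound to Cohen--Macaulay normal domains. They lower the dimension one step at a time. A local Bertini theorem for normality, proved in \cite{OS1}, brings them to dimension two. A second Bertini theorem and two families of principal ideals bring them to reduced rings of dimension one. A computation with Poitou--Tate duality then compares these rings with their normalizations. Along the way, control theorems keep track of the cohomology groups.

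In this article we pass from $R$ to $\cO$ in a single step. We specialize two elements of $R$ rather than two modules, and this leaves nothing to control.

\subsection{Main result in commutative algebra}
Fix a prime $p$. Let $\cC$ be the category of Noetherian complete local rings with finite residue field of characteristic $p$, with local homomorphisms as morphisms. A \emph{specialization} of $R\in\cC$ is a local homomorphism $\phi:R\to\cO$, where $\cO$ is the ring of integers of some finite extension of $\Q_p$. It need not be surjective. We say that $\phi$ \emph{avoids} a subset $S\subseteq R$ if $0\notin\phi(S)$. The following is Theorem \ref{criterion}.

\begin{maintheorem}\label{mainA}
Let $R\in\cC$ be a normal domain of characteristic zero, let $a,b\in R$ be nonzero, and let $S\subseteq R\setminus\{0\}$ be countable. If $\phi(b)$ divides $\phi(a)$ for every specialization $\phi$ avoiding $S$, then $b$ divides $a$ in $R$.
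\end{maintheorem}

The proof joins two old ideas. One is the textbook argument that a normal domain is an intersection of valuation rings \cite[Theorem 10.4]{Mat}. The other is countable prime avoidance in complete local rings, due to Burch \cite{Bu}, which Sharp and V\'amos \cite{SV} proved by means of Baire's theorem. A relative of Main Theorem \ref{mainA} is de Jong's description of $R$ as the ring of rigid analytic functions bounded by one \cite[\S 7]{dJ}.

\subsection{Arithmetic application}
Let $p>2$ and $(R,\fm,\F)\in\cC$. Let $T$ be a free $R$-module of rank two with a continuous action $\rho$ of $G_\Q$, unramified outside a finite set $\Sigma\supseteq\{p,\infty\}$. Write $(-)^{\PD}$ for the Pontryagin dual, and put $T^*=\Hom_R(T,R)$ and $D=T\otimes_RR^{\PD}$. We call a finitely generated module \emph{torsion} if a nonzerodivisor kills it. The remaining notation is that of \cite{OS} and is recalled in the text. The following is Theorem \ref{bound}.

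\begin{maintheorem}\label{mainB}
Suppose that $R$ is a normal domain of characteristic zero. Let $\{\bz_n\}$ be an Euler system for $(T,R,\Sigma)$, and assume:
\begin{enumerate}
\item[\rm(i)] $T/\fm T$ is absolutely irreducible.
\item[\rm(ii)] $H^1(G_\Sigma,T^*(1))/R\bz_1$ is torsion.
\item[\rm(iii)] $H^2(G_{\Q_\ell},T^*(1))=0$ for all finite $\ell\in\Sigma$, and $H^2(G_\Sigma,D)$ is finite.
\item[\rm(iv)] The determinant characters of $T$ and of $T^*(1)$ each take a value of infinite order.
\item[\rm(v)] Both eigenspaces of complex conjugation on $T$ have rank one.
\item[\rm(vi)] Some element of $G_{\Q(\mu_{p^\infty})}$ acts in a suitable basis of $T$ as $\left(\begin{smallmatrix}1&P\\0&1\end{smallmatrix}\right)$ with $P$ a nonzerodivisor, and some element of $G_\Q$ acts as $-1$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[\rm(1)] $\Sha^2_\Sigma(T^*(1))$ is a finitely generated torsion $R$-module.
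\item[\rm(2)] If $k$ is its minimal number of generators, then
\[
(P^k)\Char_R\big(H^1(G_\Sigma,T^*(1))/R\bz_1\big)\subseteq\Char_R\big(\Sha^2_\Sigma(T^*(1))\big).
\]
\end{enumerate}
\end{maintheorem}

This is \cite[Main Theorem 4]{OS}, with the same error term and without the assumption that $R$ is Cohen--Macaulay. Like \cite{OS}, we start from the classical case $R=\cO$ (Theorem \ref{classical}). Otherwise we use only basic commutative algebra and three general facts on Galois cohomology, listed in \S\ref{standard}. No result of \cite{OS} or \cite{OS1} is used.

The idea is as follows. The cohomology of $T^*(1)$ is computed by one $k\times(k+1)$ matrix over $R$, and $\bz_1$ is a vector in its kernel. Let $a$ be a nonzero coordinate of $\bz_1$, and let $b$ be the complementary maximal minor. Both over $R$ and over a general specialization, the Euler system bound says that $b$ divides $P^ka$. Main Theorem \ref{mainA} then finishes the proof.

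The closest earlier argument known to us is Fouquet's \cite{Fo}. He works with the determinant of cohomology, of which $a/b$ is a concrete form. Over a regular ring obtained by Taylor--Wiles patching, he proves its integrality by specializing to discrete valuation rings, and he points out that normality is what such a descent requires. That strategy is therefore not new here. Our contribution is to carry it out, by an elementary argument, over every normal $R$ and under the hypotheses of \cite{OS}. Two-term matrix models of Galois cohomology are standard; see \cite{Xu} for a recent use. A different approach, which develops Kolyvagin systems directly over Gorenstein rings, is due to Bullach and Burns \cite{BB}.

\subsection{Outline of the paper}
In \S\ref{algebra}, we prove Main Theorem \ref{mainA} and a lemma on matrices.

In \S\ref{cohomology}, we construct the matrix that computes Galois cohomology.

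In \S\ref{euler}, we prove Main Theorem \ref{mainB}.

In \S\ref{complements}, which is not needed for that proof, we return to the intermediate results \cite[Main Theorems 1--3]{OS} and give short proofs of them. For two of them a hypothesis has to be made explicit.

\section{Characteristic ideals and specialization}\label{algebra}

\subsection{Specialization to discrete valuation rings}

\begin{lemma}\label{point}
Let $(B,\fn)\in\cC$, and let $S\subseteq B$ be a countable multiplicative set with $p\in S$ and $0\notin S$. Then some specialization of $B$ avoids $S$.
\end{lemma}

\begin{proof}
An ideal that is maximal among those disjoint from $S$ is prime. After dividing by it, we may assume that $B$ is a domain in which every nonzero ideal meets $S$. Each height-one prime is then minimal over an element of $S$, so there are only countably many such primes. They are closed, and by Krull's principal ideal theorem they cover the compact set $\fn$, which is nonzero because it contains $p$. By Baire's theorem, one of them has an interior point. This prime contains a power of $\fn$, and so it equals $\fn$.

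Thus $\dim B=1$ and $B/pB$ is finite. By the topological Nakayama lemma \cite[Theorem 8.4]{Mat}, $B$ is finite over $\Z_p$. The inclusion of $B$ in its normalization is the required specialization.
\end{proof}

\begin{theorem}[Specialization method]\label{criterion}
Let $(R,\fm,\F)\in\cC$ be a normal domain of characteristic zero, and let $S\subseteq R\setminus\{0\}$ be countable. If $a,b\in R$ are nonzero and $b\nmid a$, then $\phi(b)\nmid\phi(a)$ for some specialization $\phi$ avoiding $S$.
\end{theorem}

\begin{proof}
Put $g=b/a\in\Frac(R)$. Then $g$ is not a unit of $R[g]$. Indeed, a relation $g^{-1}=\sum_{i=0}^nr_ig^i$, multiplied by $g^{-n}$, would make $a/b$ integral over $R$. Hence $R[g]/(g)$ is a nonzero quotient of $R$, and $\fn=(\fm,g)$ is a maximal ideal of $R[g]$ with residue field $\F$.

By Krull's intersection theorem, the Noetherian domain $R[g]$ embeds in its $\fn$-adic completion $B\in\cC$. Lemma \ref{point} gives a specialization $\phi$ of $B$ that avoids the multiplicative set generated by $S$, $p$ and $a$. Its restriction to $R$ is a specialization avoiding $S$. In the equation $\phi(b)=\phi(g)\phi(a)$, the factor $\phi(g)$ is a nonunit and $\phi(a)\neq0$. Therefore $\phi(b)\nmid\phi(a)$.
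\end{proof}

\subsection{A length formula}
We write $\ell$ for length. Let $R$ be a Noetherian normal domain, and let $v_\fp$ be the normalized valuation at a height-one prime $\fp$. The \emph{characteristic ideal} of a finitely generated torsion module $M$ is the reflexive ideal
\begin{equation}\label{char}
\Char_R(M)=\{x\in R\mid v_\fp(x)\ge\ell_{R_\fp}(M_\fp)\text{ for all height-one primes }\fp\}.
\end{equation}
The next lemma will be applied both to $\cO$ and to the rings $R_\fp$.

\begin{lemma}\label{matrix}
Let $A=(w\mid A')$ be a $k\times(k+1)$ matrix over a ring $V$, with first column $w$. Suppose that $b=\det A'$ is a nonzerodivisor, and let $z\in\ker A$ have first coordinate $a$. Then there is an exact sequence
\begin{equation}\label{four}
0\to(\ker A)/Vz\to V/(a)\to\coker A'\to\coker A\to0.
\end{equation}
If $V$ is a discrete valuation ring with normalized valuation $v$ and $a\ne0$, then all four terms have finite length, and
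\begin{equation}\label{length}
\ell_V\big((\ker A)/Vz\big)-\ell_V(\coker A)=v(a)-v(b).
\end{equation}
\end{lemma}

\begin{proof}
Consider the map $V\to\coker A'$, $t\mapsto tw$. Its cokernel is $\coker A$. Since $A'$ is injective, the first coordinate identifies $\ker A$ with its kernel, and $Vz$ with $(a)$. This gives \eqref{four}. Over a discrete valuation ring we have $\ell_V(\coker A')=v(b)$, and \eqref{length} follows. (If $k=0$, read $b=1$.)
\end{proof}

\section{Galois cohomology and base change}\label{cohomology}

In this section and the next, $p$ is odd. Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. Cohomology is continuous cohomology, and
\[
\Sha^2_\Sigma(X)=\ker\Big(H^2(G_\Sigma,X)\to\bigoplus_{v\in\Sigma}H^2(G_{\Q_v},X)\Big).
\]
The term at $v=\infty$ vanishes because $p$ is odd. A subscript $V$ on a module or a matrix denotes extension of scalars along a map $R\to V$.

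\subsection{Standard facts}\label{standard}
Let $G$ be $G_\Sigma$ or $G_{\Q_\ell}$. Let $(R,\fm,\F)\in\cC$, and let $X$ be a finite free $R$-module with a continuous $G$-action.
\begin{enumerate}
\item[(C1)] The cohomology groups of a finite $p$-primary $G$-module are finite, and they vanish in degrees greater than two \cite[\S\S 7.1, 8.3]{NSW}.
\item[(C2)] The complex $\mathbf R\Gamma(G,X)$ is perfect over $R$. For every morphism $R\to V$ in $\cC$, the canonical map $\mathbf R\Gamma(G,X)\otimes^{\mathbf L}_RV\to\mathbf R\Gamma(G,X_V)$ is a quasi-isomorphism. This holds for any profinite group satisfying (C1) \cite[Proposition 1.6.5]{FK}.
\item[(C3)] For $G=G_\Sigma$, Tate's Euler characteristic formula \cite[Theorem 8.7.4]{NSW} reads
\[
\sum_{i=0}^2(-1)^i\dim_\F H^i(G_\Sigma,X_\F)=-\dim_\F X_\F^-,
\]
where $X_\F^-$ is the $(-1)$-eigenspace of complex conjugation.
\end{enumerate}
Since cohomology vanishes above degree two, (C2) gives
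\begin{equation}\label{top}
H^2(G,X)\otimes_RV\simeq H^2(G,X_V).
\end{equation}

\begin{lemma}\label{dual}
Suppose that $R\in\cC$ is flat over $\Z_p$. Then $H^2(G_\Sigma,D)$ is finite if and only if $H^2(G_\Sigma,T)$ is torsion.
\end{lemma}

\begin{proof}
Put $H=H^2(G_\Sigma,T)$. By (C1) and passage to inverse limits, the functor $N\mapsto H^2(G_\Sigma,T\otimes_RN)$ is right exact on finitely generated $R$-modules. It is therefore $H\otimes_R-$. Taking the direct limit over the finite submodules of $R^{\PD}$, we get $H^2(G_\Sigma,D)=H\otimes_RR^{\PD}$. The Pontryagin dual of this group is $\Hom_R(H,R)$. It has no $p$-torsion, so it is finite exactly when it is zero, that is, when $H$ is torsion.
\end{proof}

\subsection{The matrix of a representation of rank two}

\begin{proposition}\label{model}
Let $R\in\cC$, and suppose that $T$ satisfies {\rm(i)} and {\rm(v)}. Then there are an integer $k\geq0$ and a $k\times(k+1)$ matrix $A$ with entries in $\fm$ such that, for every morphism $R\to V$ in $\cC$,
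\[
H^1(G_\Sigma,T_V^*(1))\simeq\ker A_V,\qquad H^2(G_\Sigma,T_V^*(1))\simeq\coker A_V.
\]
These isomorphisms are compatible with the maps induced by $R\to V$. The minimal number of generators of $H^2(G_\Sigma,T_V^*(1))$ is $k$ for every $V$.
\end{proposition}

\begin{proof}
Put $X=T^*(1)$. Represent $\mathbf R\Gamma(G_\Sigma,X)$ by a bounded complex of finite free modules. After splitting off acyclic summands $R\xrightarrow{\sim}R$, we may assume that its differentials vanish modulo $\fm$. By (C2), its term of degree $i$ then has rank $h^i=\dim_\F H^i(G_\Sigma,X_\F)$.

We have $h^0=0$ by (i), $h^i=0$ for $i>2$ by (C1), and $h^1=h^2+1$ by (v) and (C3). So the complex has the form $R^{k+1}\xrightarrow{A}R^k$, in degrees one and two, and (C2) gives the isomorphisms. The last assertion holds because the entries of $A_V$ are nonunits.
\end{proof}

\section{Euler system theory over a normal domain}\label{euler}

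\subsection{Euler system bound over a discrete valuation ring}
Let $\mathfrak N$ be the set of square-free positive integers prime to $\Sigma$. For $n\in\mathfrak N$, let $G_{\Sigma,n}$ be the Galois group of the maximal extension of $\Q(\mu_n)$ unramified outside the places above $\Sigma$. We use the same notion of Euler system as \cite{OS}.

\begin{definition}
An \emph{Euler system} for $(T,R,\Sigma)$ is a family of classes $\bz_n\in H^1(G_{\Sigma,n},T^*(1))$, indexed by $n\in\mathfrak N$, such that $\bz_n$ is unramified away from $np$ and
\[
\Cor_{\Q(\mu_{n\ell})/\Q(\mu_n)}(\bz_{n\ell})=E_\ell(\Frob_\ell)\,\bz_n
\]
whenever $\ell$ is prime and $n\ell\in\mathfrak N$. Here $\Frob_\ell$ is the geometric Frobenius and $E_\ell(t)=\det(1-t\Frob_\ell\mid T)$.
\end{definition}

These conditions are functorial in the coefficients. Hence a specialization $R\to\cO$ carries an Euler system for $(T,R,\Sigma)$ to one for $(T_\cO,\cO,\Sigma)$.

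The classical bound is \cite[Theorem 4.7]{Oc}, which rests on \cite{Ka,Pe,Ru}. We state it under the hypotheses with which it is invoked in \cite{OS}.

\begin{theorem}[Kato, Perrin-Riou, Rubin]\label{classical}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with normalized valuation $v$. Let $\{\bz_n\}$ be an Euler system for $(T,\cO,\Sigma)$, where $T$ is free of rank two. Assume conditions {\rm(i)--(vi)} of Main Theorem \ref{mainB} with $R=\cO$. Then $\Sha^2_\Sigma(T^*(1))$ is finite. If $k$ is its minimal number of generators, then
\[
\ell_\cO\big(\Sha^2_\Sigma(T^*(1))\big)\le k\,v(P)+\ell_\cO\big(H^1(G_\Sigma,T^*(1))/\cO\bz_1\big).
\]
\end{theorem}

\subsection{Euler system bound in arbitrary dimension}

\begin{theorem}\label{bound}
Let $R\in\cC$ be a normal domain of characteristic zero, and let $\{\bz_n\}$ be an Euler system for $(T,R,\Sigma)$ satisfying {\rm(i)--(vi)}. Then assertions {\rm(1)} and {\rm(2)} of Main Theorem \ref{mainB} hold.
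\end{theorem}

\begin{proof}
Let $A=(w\mid A')$ be the matrix of Proposition \ref{model}. By (iii) and \eqref{top}, the groups $H^2(G_{\Q_\ell},T_V^*(1))$ with $\ell\in\Sigma$ vanish for every morphism $R\to V$ in $\cC$. Hence
\[
\Sha^2_\Sigma(T_V^*(1))=\coker A_V,
\]
and the minimal number of generators of this module is the same integer $k$ for all $V$.

We first prove (1). Put $K=\Frac(R)$. The space $\ker A_K$ is nonzero, and by (ii) it is spanned by $\bz_1$. After permuting the columns of $A$, we may assume that the first coordinate $a$ of $\bz_1$ is nonzero. Then no nonzero vector of $\ker A_K$ has first coordinate zero, so $b=\det A'\ne0$. Since $b$ kills $\coker A$, assertion (1) follows.

We now prove (2). By Lemma \ref{dual}, some nonzero $h\in R$ kills $H^2(G_\Sigma,T)$. Let $u_1,u_2\in R^\times$ be values of infinite order of the two characters in (iv). Then
\[
S=\{a,b,h,P\}\cup\{u_1^n-1,\ u_2^n-1\mid n\ge1\}
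\]
is a countable set of nonzero elements. Let $\phi:R\to\cO$ avoid $S$. Then $T_\cO$ and the specialized Euler system satisfy the hypotheses of Theorem \ref{classical}:
\begin{itemize}
\item (i) and (v) are preserved by every specialization;
\item (ii) follows from Lemma \ref{matrix}, since $\phi(ab)\ne0$;
\item the local part of (iii) was noted above, and the global part follows from Lemma \ref{dual}, since $\phi(h)\neq0$ kills $H^2(G_\Sigma,T_\cO)$ by \eqref{top};
\item (iv) and (vi) hold because $\phi(u_i)^n\ne1$ for all $n\geq1$ and $\phi(P)\ne0$.
\end{itemize}
By \eqref{length}, the conclusion of Theorem \ref{classical} reads $v(\phi(b))\le v(\phi(P^ka))$. As this holds for every $\phi$ avoiding $S$, Theorem \ref{criterion} shows that
\[
b\ \text{ divides }\ P^ka\ \text{ in }R.
\]

Finally, let $\fp$ be a height-one prime of $R$. Kernels and cokernels commute with localization, so \eqref{length} for $V=R_\fp$ gives
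\[
\ell_{R_\fp}\big(\Sha^2_\Sigma(T^*(1))_\fp\big)-\ell_{R_\fp}\big((H^1(G_\Sigma,T^*(1))/R\bz_1)_\fp\big)=v_\fp(b)-v_\fp(a)\le k\,v_\fp(P).
\]
In view of \eqref{char}, this is assertion (2).
\end{proof}

\section{Complements on reduced quotients and low dimensions}\label{complements}

The proof of Main Theorem \ref{mainB} is complete. It bypasses \cite[Main Theorems 1--3]{OS}, but these have some interest of their own, and we treat them briefly.

\subsection{Reduced quotients}
The following is \cite[Main Theorem 1]{OS}.

\begin{proposition}
Let $B\subseteq C$ be a finite extension with $B$ a Noetherian unique factorization domain, $C$ a normal domain and $\Frac(C)/\Frac(B)$ separable. Then $C/\fp C$ is reduced for every height-one prime $\fp$ of $B$ outside the finite set $\Ass_B(\Omega_{C/B})$.
\end{proposition}

\begin{proof}
The finite $B$-module $\Omega_{C/B}$ is torsion by separability, so it vanishes at $\fp$. Hence the fibre $C_\fp/\fp C_\fp$ is unramified over a field, and is therefore reduced. Since $\fp$ is principal and $C$ is normal, the associated primes of $C/\fp C$ in $C$ have height one. By going-down they lie over $\fp$. So $C/\fp C$ embeds in the fibre.
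\end{proof}

\subsection{Specialization in dimension two}
Here $p$ is any prime. Let $(R,\fm,\F)\in\cC$ be a two-dimensional normal domain of characteristic zero, and let $M,N$ be finitely generated torsion modules. Let $\cP$ be the finite set of height-one primes that contain $p$ or lie in the support of $M\oplus N$.

\begin{proposition}\label{two}
Let $\fp\in\cP$, and let $(x_n)$ be a sequence in $\fm\setminus\fp$. Suppose that each of its limit points lies in $\fp$ and in no other member of $\cP$. Then $\Char_R(N)_\fp\subseteq\Char_R(M)_\fp$ if and only if there is an integer $c>0$ such that $c\,|N/x_nN|/|M/x_nM|$ is an integer for all large $n$.
\end{proposition}

\begin{proof}
Put $\lambda_\fq(x)=\ell_R(R/(\fq+(x)))$, and let $M[x]$ be the kernel of $x$ on $M$. As in \cite[\S 3]{OS}, we start from the formula
\[
\ell_R(M/xM)-\ell_R(M[x])=\sum_{\fq\in\cP}\ell_{R_\fq}(M_\fq)\,\lambda_\fq(x)\qquad\Big(x\notin\bigcup_{\fq\in\cP}\fq\Big).
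\]
It holds because both sides are additive in $M$, and they agree on $R/\fm$ and on $R/\fq$ for $\fq\in\cP$. The term $\ell_R(M[x])$ is bounded, since $M[x]$ lies in the largest finite submodule of $M$. The same applies to $N$.

The function $\lambda_\fq$ is finite and locally constant outside $\fq$. Indeed, if $\fm^s\subseteq\fq+(y)$ and $x\equiv y\bmod\fm^{s+1}$, then $\fq+(x)=\fq+(y)$ by Nakayama's lemma. As $R$ is compact, it follows that $\limsup_n\lambda_\fq(x_n)<\infty$ for $\fq\ne\fp$. On the other hand, $x_n\to0$ in $R/\fp$, so $\lambda_\fp(x_n)\to\infty$. For large $n$ we thus have
\[
\ell_R(N/x_nN)-\ell_R(M/x_nM)=\big(\ell_{R_\fp}(N_\fp)-\ell_{R_\fp}(M_\fp)\big)\lambda_\fp(x_n)+O(1).
\]
The constant $c$ exists exactly when the left side is bounded below, that is, when $\ell_{R_\fp}(N_\fp)\ge\ell_{R_\fp}(M_\fp)$.
\end{proof}

To obtain \cite[Main Theorem 2]{OS}, apply the proposition to each $\fp\in\cP$ with the sequences used there. In both cases $a_n\in W(\F)^\times$.
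\begin{enumerate}
\item For $p\notin\fp$, take $x_n=z+a_np^n$, where $z$ lies in $\fp$ and in no other member of $\cP$. The only limit point is $z$.
\item For $p\in\fp$, take $x_n=z^n+r+a_np$, where $(p,z)$ is a parameter ideal and $r$ lies in $\fp$ and in no other height-one prime over $p$. The limit points are the elements $r+\alpha p$, with $\alpha$ a limit point of $(a_n)$. We must require that they lie in no $\fq\in\cP$ with $p\notin\fq$. This excludes at most one $\alpha$ for each $\fq$, and none if $r=0$.
\end{enumerate}

\begin{remark}
The requirement in (2) is not stated in \cite{OS}, but it cannot be omitted. Let $p$ be odd, and take
\[
R=\Z_p[[s,t]]/(st-p),\quad M=R/(s+t),\quad N=0,\quad z=s-t,\quad r=s^2.
\]
Both characteristic ideals are trivial at the primes $(s)$ and $(t)$ over $p$. For any choice of $a_n\in1+p^n\Z_p$, the image of $x_n$ in $M=\Z_p[s]/(s^2+p)$ is $(2s)^n+(a_n-1)p$. Hence $|M/x_nM|=p^n$, and no constant $c$ exists.
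\end{remark}

\subsection{Euler system bound in dimension one}
The following is \cite[Main Theorem 3]{OS}, with (iv) read on each irreducible component. The condition is stated there only for $R$ itself. The proof given there also uses it on each component, since it applies Theorem \ref{classical} to every factor of the normalization.

\begin{proposition}
Let $p>2$, and let $R\in\cC$ be reduced, finite and flat over $\Z_p$. Let $\{\bz_n\}$ be an Euler system satisfying {\rm(i)--(vi)}, with {\rm(iv)} valid modulo every minimal prime. Then $\Sha^2_\Sigma(T^*(1))$ is finite. If $k$ is its minimal number of generators, its order divides $|R/(P^k)|\cdot|H^1(G_\Sigma,T^*(1))/R\bz_1|$.
\end{proposition}

\begin{proof}
Write $R[1/p]=\prod_jK_j$ as a product of fields, with rings of integers $\cO_j$. As in Theorem \ref{bound}, the vector $\bz_1=(y_0,\ldots,y_k)$ spans the nonzero space $\ker A_{K_j}$ for each $j$. For all but finitely many integers $m$, the element $a=\sum_im^iy_i$ is nonzero in every $K_j$. Change the basis of $R^{k+1}$ so that $a$ is the first coordinate of $\bz_1$. Then $b=\det A'$ is also nonzero in every $K_j$, so all terms of \eqref{four} are finite.

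The verification in Theorem \ref{bound} applies to each map $R\to\cO_j$, and gives $P^ka/b\in\prod_j\cO_j$. Taking norms to $\Q_p$, we find that $|\coker A'|$ divides $|R/(P^k)|\cdot|R/(a)|$. The claim now follows from \eqref{four}.
\end{proof}

\end{document}
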